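\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GSM}{G_{SM}}
\newcommand{\cA}{\mathcal A}
\newcommand{\ov}{\overline}
\begin{document}

\title{GAUGED R-PARITY IN THE LIGHT OF THREE FAMILIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Supersymmetric $SO(10)$ with a renormalizable see-saw is known to retain
R-parity as a gauge symmetry. We prove a converse. Let a simple gauge group
be broken by Higgs fields to the Standard Model with an odd number of
families, colour being embedded as usual with Dynkin index one. If matter
parity survives as a gauge transformation, then the group is $Spin(10)$ or
$E_6$ and the parity is $(-1)^{3(B-L)}$. The representations and the
superpotential are arbitrary. Neither hypothesis can be dropped: matter
parity can be gauged in $SU(8)$ with two families, and in $SU(12)$ with
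three families and colour index three. At index one, a renormalizable theory
that reduces to the MSSM with gauged R-parity has one-loop coefficient
$b\geq73$, with equality only for the $SO(10)$ Higgs sector
$10+45+54+126+\ov{126}$.
\end{abstract}

\section{Introduction}

Neutrino oscillations \cite{superk} suggest that lepton number is violated
at a very high scale, not far below the one at which the gauge couplings of
the Minimal Supersymmetric Standard Model (MSSM) meet. A supersymmetric
theory that reaches such scales must explain the absence of the couplings
$LLe^c$, $LQd^c$ and $u^cd^cd^c$. R-parity, or equivalently matter parity,
forbids them and still allows Majorana neutrino masses. It is protected
against gravitational effects if it is a gauge transformation \cite{kw}.

This happens when a gauged $B-L$ is broken by an even number of units
\cite{bl}. Aulakh \cite{aulakh} built on this fact a chain of arguments that
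runs from the Standard Model (SM), through left-right (LR) symmetric models,
to LR symmetric Grand Unified Theories (GUTS). It ends in an $SO(10)$ model
with exact R-parity, broken by $45+54+126+\ov{126}$ and worked out fully in
\cite{abmrs}. These papers show that the construction is \emph{sufficient}.
The choice of the group and of the Higgs fields is made on grounds of
economy.

Related work likewise starts from a given group. Martin \cite{martin} listed
the vevs that preserve R-parity in $E_6$ and its subgroups, and noted that
$SU(5)$ does not contain it. De Montigny and Masip \cite{dm} classified the
discrete symmetries in models based on $SO(10)$ and $E_6$. This leaves open
the groups $SU(N)$, in which three families can be arranged in infinitely
many ways \cite{georgi} and a whole $U(N-5)$ may commute with the SM. The
possible embeddings of the SM were scanned by Fonseca \cite{fonseca}.
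Recently Agrawal, Nee and Reig \cite{anr} found new ones and derived
constraints that do not depend on the matter content. We claim no priority
for the statements below that concern the embedding alone, and prove them for
completeness. Our subject is the discrete symmetry that can remain unbroken.

We shall show that the end point of the chain of \cite{aulakh} is
\emph{necessary}, and that the reason is that three is odd. An arithmetical
obstruction removes every $SU(N)$ in which colour has index one (Section 2).
It can be evaded at higher index (Section 3). In the remaining groups matter
parity has only its familiar form (Section 4), and the field content of
\cite{aulakh} is the unique minimum of the beta function (Section 5).

Let us fix the assumptions. The gauge group $G$ is compact, simple and simply
connected. The chiral superfields form a finite dimensional anomaly free
representation $V$. The Higgs mechanism leaves unbroken a closed subgroup
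whose identity component $\GSM$ is locally
$SU(3)_c\times SU(2)_L\times U(1)_Y$, and no state is removed by strong
dynamics. We call matter parity \emph{gauged} if the unbroken group contains
an element $g$ that commutes with $\GSM$, equals $-1$ on the $F$ light
families and equals $+1$ on the Higgs doublets. Massive and eaten fields pair
up under the unbroken group, as do the Higgs doublets. Hence under
$\GSM\times\langle g\rangle$
\begin{equation}
V=F\,\epsilon\,(Q+u^c+d^c+L+e^c)+(\mbox{self-conjugate})
+(\mbox{SM singlets}),
\label{light}
\end{equation}
where $\epsilon$ is the character with $\epsilon(g)=-1$. Eqn(\ref{light})
extends to the closure of $\langle g\rangle$, which contains an element of
finite order with $\epsilon=-1$. Taking an odd power of that element, we
assume from now on that \emph{the order of $g$ is a power of $2$}.

We write $I(R)$ and $a(R)$ for the Dynkin index and cubic anomaly of a
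representation of a special unitary group. Both equal $1$ on the fundamental.
They are integers on virtual representations, i.e.\ integer combinations of
irreducible ones. The embedding indices of $SU(3)_c$ and $SU(2)_L$ are
called $k_3$ and $k_2$. Branching rules and indices are taken from
\cite{slansky}.

The fifth order index \cite{okubo} shortens the list of groups at once.
Parametrize a Cartan generator $X$ of $\GSM$ by
\begin{equation}
x_i=c_i-\frac y3\quad(i=1,2,3),\qquad x_{4,5}=\frac y2\pm t,
\qquad \sum c_i=0 .
\end{equation}
A family has the weights $x_i+x_j$ $(i<j)$ and $-x_i$. Self-conjugate
representations drop out of odd traces, so
\begin{equation}
\tr_VX^5=F\Big(10\sum x_i^2\sum x_j^3-12\sum x_i^5\Big)
=-60F\,x_1x_2x_3x_4x_5 .
\label{quintic}
\end{equation}
Thus $G$ has rank at least four and an invariant of degree five. Odd
invariants exist only for $SU(N)$, $E_6$ and $Spin(4k+2)$, and in the last
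case the lowest odd degree is $2k+1$. So $G$ is $SU(N)$ with $N\geq5$,
$Spin(10)$ or $E_6$.

\section{The R-parity - Family Number Connection}

We begin with the fact about characters on which the obstruction rests. Let
$v(n)$ be the exponent of $2$ in the integer $n$.

\medskip
\noindent{\bf Lemma :} \emph{Let $\cA$ be a virtual representation of
$SU(M)$, and let $z\in SU(M)$ be an involution with $2n>0$ eigenvalues $-1$.
Then}
\begin{equation}
\tr_{\cA}z-\dim\cA\equiv-4n\,I(\cA)\pmod{2^{v(n)+3}} .
\label{cong}
\end{equation}
\emph{In particular $\tr_{\cA}z\neq\dim\cA$ if $I(\cA)$ is odd.}
\medskip

To prove it, restrict $\cA$ to a block diagonal $SU(2)^n$ acting on the $-1$
eigenspace of $z$. The character at $(h_1,\dots,h_n)$ is a polynomial with
integer coefficients in $u_j=\tr\,h_j-2$. It is invariant under cyclic
permutations of the $u_j$, since these are conjugations in $SU(M)$. Its
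constant term is $\dim\cA$. Expansion to second order about the identity
shows that its linear term is $I(\cA)\sum_ju_j$.

At $z$ every $u_j$ equals $-4$, and the linear term gives $-4nI(\cA)$. Group
the higher monomials into cyclic orbits. If a monomial of degree $d\geq2$ has
a stabilizer of order $s$, its exponents repeat $s$ times, so $s$ divides
$d$. Its orbit contributes a multiple of $4^dn/s$, and
\[
v(4^dn/s)\geq v(n)+2d-v(d)\geq v(n)+3 .
\]
This proves eqn(\ref{cong}). For odd $I(\cA)$ the right hand side contains
exactly $v(n)+2$ factors of $2$, which gives the last statement.

Now let $G=SU(N)$ with $k_3=1$, and suppose that $F$ is odd. Up to complex
conjugation the fundamental is one colour triplet plus colour singlets. We
assume nothing about the electroweak embedding. The centralizer of colour is
\[
Z=\{\mathrm{diag}(\omega1_3,z):\ z\in U(N-3),\ \omega^3\det z=1\}.
\]
It contains $g$, $U(1)_Y$ and $SU(N-3)\supset SU(2)_L$. Decompose
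$V=\bigoplus_RR\otimes V_R$ into colour representations $R$, and define the
virtual representation of $Z$
\begin{equation}
\cA=\sum_Ra(R)\,V_R .
\end{equation}
Since $a(\ov R)=-a(R)$, the self-conjugate part of eqn(\ref{light})
contributes a term of the form $\mathcal B-\ov{\mathcal B}$. Under
$SU(2)_L\times U(1)_Y\times\langle g\rangle$ we therefore have
\begin{equation}
\cA=F\epsilon\,(2_{1/6}-1_{-2/3}-1_{1/3})+\mathcal B-\ov{\mathcal B}.
\label{anom}
\end{equation}
Three observations complete the argument.

i) The $SU(2)_L$ index of eqn(\ref{anom}) is $F$. It also equals
$k_2I(\cA)$, with $I(\cA)$ computed in $SU(N-3)$. So $I(\cA)$ is odd.

ii) Let $K$ be the abelian group generated by $g$ and $U(1)_{em}$. Under $K$
the doublet splits into the charges $2/3$ and $-1/3$, so the character of
eqn(\ref{anom}) is purely imaginary on $K$. Characters are real on elements
of square one. Hence $\dim\cA=0$, and $\tr_{\cA}$ vanishes on every
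involution of $K$.

iii) The element $g$ is not in $U(1)_{em}$, because it is $-1$ on neutrinos.
Some power $g'$ of $g$ therefore lies outside $U(1)_{em}$ and has $g'^2=e^2$
with $e\in U(1)_{em}$. The involution $g'e^{-1}$ and the involution of
$U(1)_{em}$ generate a subgroup $Z_2\times Z_2$ of $K$. On it the
homomorphism $\omega$ takes only the values $\pm1$, so it has a kernel. Thus
$K$ contains an involution $\mathrm{diag}(1_3,z)$ with $z\in SU(N-3)$.

By ii) this $z$ has $\tr_{\cA}z=\dim\cA$, while by i) the Lemma forbids it.
We have proved:

\medskip
\emph{An $SU(N)$ theory with colour index one and gauged matter parity has an
even number of families, whatever its representations and superpotential.}
\medskip

Supersymmetry was not used, and little was used about $g$. The same proof
shows that, for odd $F$ and $k_3=1$, the coloured fermions cannot all be
massive if an unbroken $Z_2\times Z_2\subset SU(N)$ commutes with colour. So
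electromagnetism cannot be accompanied by an independent gauged dark matter
parity, or by a second massless photon, either.

\section{Unitary GUTS at Higher Index}

Consider now an arbitrary embedding in $SU(N)$. With $p_k=\tr_NX^k$ write
\begin{equation}
\tr_VX^5=A\,p_5+10B\,p_2p_3 .
\label{AB}
\end{equation}
For a representation of $SU(3)\times SU(2)$ let $J$ be the integer
$\sum a(R)I(R')$, summed over its constituents $(R,R')$. The terms of
eqn(\ref{AB}) that are cubic in $SU(3)$ and quadratic in $SU(2)$ give
\begin{equation}
J(V)=A\,J(N)+B\,a(N)\,k_2 ,
\label{J}
\end{equation}
where $a(N)$ is the $SU(3)$ anomaly of the fundamental. Applied to the
ordinary block embedding, this shows that $B$ is an integer.

Next take $X=\mathrm{diag}(1,1,-2,0,\dots,0)$. Its eigenvalues $m$ on $V$ are
integers, $m^5\equiv m^3\pmod{24}$, and $V$ has no anomaly. So $24$ divides
$30A+360B$, that is
\begin{equation}
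5A\in4\mathbb Z .
\label{A4}
\end{equation}
This holds for anomaly free virtual representations too.

For the physical embedding $J(V)=F$, and eqns(\ref{J}),(\ref{A4}) give
$F\equiv B\,a(N)k_2\pmod2$. Both $a$ and $I$ obey the product rule
\begin{equation}
f(R\otimes R')=f(R)\dim R'+f(R')\dim R .
\label{leib}
\end{equation}
They agree modulo $2$ on $3$ and $\ov3$, which generate the representation
ring of $SU(3)$, so $a(N)\equiv k_3\pmod2$. Hence \emph{odd $F$ requires odd
$k_3$ and $k_2$}. Two further classes of theories can be excluded.

\medskip
{\bf (a) :} \emph{$\GSM$ lies in a Georgi--Glashow $SU(5)$, embedded in any
way, and $g$ is an involution commuting with it.}

For representations of $SU(5)$ let $I_4(R)$ be the coefficient of $\tr_5X^4$
when $\tr_RX^4$ is expanded in $\tr_5X^4$ and $(\tr_5X^2)^2$. Put
$\nu=(I_4-I)/2$. It obeys eqn(\ref{leib}), vanishes on $5,\ov5$ and equals
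$-3$ on $10,\ov{10}$. These four generate the representation ring, so $\nu$
is an integer. A self-conjugate virtual representation is a combination of
terms $R+\ov R$ and $R\otimes\ov R$, with $R$ a monomial in the generators,
and so has even $\nu$. Since $SU(5)$ and $\GSM$ share a maximal torus,
eqn(\ref{light}) says that the $g$-odd part $V_-$ of $V$ is $F(10+\ov5)$ plus
such a representation. Thus $\nu(V_-)\equiv F\pmod2$.

Restriction from $SU(N+1)$ to $SU(N)$ is onto on virtual representations and
preserves the anomaly, so we may regard $V$ as a virtual representation of
$SU(N+1)$. There $g=e^{i\pi\lambda}$, where $\lambda$ is $1$ on the odd part
$N_-$ of $N$, $0$ on the even part, and $-\dim N_-$ on the added direction.
Let $V_m$ be the eigenspaces of $\lambda$ and put $U=\sum_mmV_m$. Then
$U\equiv V_-\pmod2$.

Expand $\tr_V(X+s\lambda)^3=0$ and eqn(\ref{AB}) to first order in $s$, with
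$X$ in $su(5)$. Using $\tr\,\lambda X=0$ we get $I(U)=0$ and
$I_4(U)=A\,I_4(N_-)$. By eqn(\ref{A4}) the latter is a multiple of $4$. So
$\nu(U)$ is even, and $F$ is even.

\medskip
{\bf (b) :} \emph{$F=3$, the couplings have the usual $SU(5)$ normalization,
and $V$ consists of tensors with at most two indices, apart from a
self-conjugate representation of $G$.}

Three-family theories with such tensors are classified in \cite{anr}. Only
two of the five series found there have the usual normalization. One has
$k_3=1$ and is already excluded. The other, due to \cite{fonseca}, is
\[
N=2\cdot5+\ov5+r\cdot1,\qquad
V=2\Lambda^2N+S^2\ov N+(3+r)\ov N .
\]
Let $g$ have eigenvalues $\chi_1,\chi_2$ on the two triplets of $N$,
eigenvalue $\chi_3$ on the antitriplet, and trace $\zeta$ on the $r$
singlets. The multiplicities of $(6,1)_{-2/3}$, $(\ov3,1)_{-2/3}$ and
$(3,1)_{-1/3}$ in $V-\ov V$ give
\begin{align*}
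\chi_1\chi_2+\ov\chi_3^{\,2}-\chi_1^2-\chi_2^2&=0,\\
2\chi_1^2+\chi_1\chi_2+2\chi_2^2-2\ov\chi_3^{\,2}&=-3,\\
(\chi_1+\chi_2)(\zeta-r-3)-\ov\chi_3(\ov\zeta-r-3)&=3 .
\end{align*}
The first equation holds for all powers of $g$. By independence of characters
$\chi_1=\chi_2=\chi$ and $\ov\chi_3=s\chi$ with $s=\pm1$. The second then
gives $\chi=\pm i$. Dividing the third by $\chi$ and taking the real part
gives $(2-s)(\mathrm{Re}\,\zeta-r-3)=0$, which contradicts $|\zeta|\leq r$.

\medskip
Nevertheless both hypotheses of Section 2 are needed, as two examples show:
\begin{equation}
\begin{array}{lllll}
SU(8): & 56+5\cdot\ov8, & g=-1_8, & F=2, & k_3=1,\\[2pt]
SU(12): & 3\,(2\cdot66+\ov{78}), & g=i\,1_{12}, & F=3, & k_3=3.
\end{array}
\label{examples}
\end{equation}
In the first, $8=5+3\cdot1$ and $56=\ov{10}+3\cdot10+3\cdot5+1$ under
$SU(5)$. The second uses the embedding discovered in \cite{anr},
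\[
12=2\,(3,1)_{1/6}+(\ov3,1)_{-1/6}+(1,2)_0+(1,1)_{-1/2},
\]
for which $2\cdot66+\ov{78}$ is shown there to be one family plus a real
representation. In both examples $g$ is central and equals $-1$ on all the
listed fields. The vev of the $66$ used in \cite{anr} breaks $g$, so we must
still produce a vacuum that preserves it.

Let $H$ be the closed subgroup generated by $\GSM$ and $g$. Every closed
subgroup of a compact Lie group is the stabilizer of a vector $u$ in some
real representation \cite{mostow}. Since $g$ is central we may keep only the
part of that representation which $g$ fixes. Add its complexification to the
fields (\ref{examples}), along with an adjoint, which contains a $g$-even
pair of Higgs doublets.

The real vector $u$ is D-flat. Its orbit $\mathcal O$ under the complexified
group is therefore closed, with stabilizer $H_{\mathbb C}$ \cite{kn}. The
space normal to $\mathcal O$ at $u$ consists of the families, one Higgs pair,
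and a real representation of $H$. Choose an $H$-invariant quadratic form that
is nondegenerate on the last summand and zero on the others. Transported
along $\mathcal O$, it defines an invariant element of
$\mathcal I^2/\mathcal I^3$, where $\mathcal I$ is the ideal of polynomials
vanishing on $\mathcal O$. Lift this element to $\mathcal I^2$ and average
over $G$. The result is an invariant polynomial superpotential, stationary at
$u$, with the chosen mass matrix. For the second example this proves:

\medskip
\emph{There is a supersymmetric $SU(12)$ theory whose massless fields are
exactly those of the MSSM, and whose matter parity is an unbroken element of
the centre of the gauge group.}
\medskip

Here $k_3\neq k_2$, and neither $SU(5)$ nor $SO(10)$ intervenes. The
superpotential need not be renormalizable, and we do not claim that the
theory is realistic. Its embedding gives $\sin^2\theta_W=1/2$ at unification
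\cite{anr}.

\section{$SO(10)$ and $E_6$ GUTS}

For the two remaining groups no assumption about $k_3$ is needed. In each
case we first show that $\GSM$ lies in the standard $SU(5)$. Put
$\Xi(k)=\tr_Vk-\tr_Vk^{-1}$ for $k\in G$. For
$h=\mathrm{diag}(h_1,\dots,h_5)$ in the maximal torus $T_5$ of this $SU(5)$,
eqn(\ref{light}) then gives
\begin{equation}
\Xi(hg)=-F\varphi(h)+\mathrm{const},\qquad
\varphi(h)=\prod_{i=1}^5(1-h_i),
\label{xi}
\end{equation}
because $\varphi$ is the character of $10+\ov5-\ov{10}-5$. This relation will
determine $g$.

\medskip
{\bf (a) :} $G=Spin(10)$. The only quintic invariant is the Pfaffian
$w_1\cdots w_5$, where $\pm w_i$ are the weights of the $10$. By
eqn(\ref{quintic}) and unique factorization, $w_i=n_ix_i$ on the SM Cartan
algebra, and we may take $n_i>0$. These weights fill multiplets of
$SU(3)\times SU(2)$ only if all $n_i=1$. So the embedding is the standard
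one.

The centralizer of $T_5$ is the maximal torus of $Spin(10)$. Hence $hg$ has
eigenvalues $(\tau_ih_i)^{\pm1}$ on the $10$, with fixed $\tau_i$. When
$h_i=\tau_i^{-1}$ the element $hg$ lies in a $Spin(9)$. All representations
of that group are self-conjugate, so $\Xi(hg)=0$. By eqn(\ref{xi}), $\varphi$
is constant on the set $h_i=\tau_i^{-1}$, which forces $\tau_i=1$. Thus $g$
is the element $-1=(-1)^{3(B-L)}$, trivial on tensors and $-1$ on spinors.

\medskip
{\bf (b) :} $G=E_6$. Since $SU(3)_c\times SU(2)_L$ commutes with hypercharge,
it lies in a subalgebra obtained by deleting a node of the Dynkin diagram:
$D_5$, $A_5$, $A_4+A_1$ or $2A_2+A_1$. The colour embeddings $10=8+1+1$ in
$D_5$ and $6=6$ in $A_5$ leave no room for $SU(2)_L$. In all other cases
colour is either one factor of the maximal subgroup $SU(3)^3$, or diagonal in
two factors.

The quintic invariant of $E_6$ is unique up to scale. Take
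$27=(3,\ov3,1)+(1,3,\ov3)+(\ov3,1,3)$ and $X=(X_1,X_2,X_3)$, and put
$q_j=\tr X_j^2$, $r_j=\tr X_j^3$. Then
\begin{equation}
\tfrac1{10}\tr_{27}X^5=r_1(q_2-q_3)-q_1(r_2-r_3)+r_2q_3-q_2r_3 .
\label{e6}
\end{equation}
This must be a nonzero multiple of $x_1\cdots x_5$. We may take
$X_1=\mathrm{diag}(c_i)$.

If colour is diagonal then $X_2=\pm X_1$. The Cartan algebra of the third
factor is maximal abelian in the centralizer of colour, so we may put $t$ and
$y$ into $X_3$. Eqn(\ref{e6}) becomes $0$ or $2r_1(q_1-q_3)$. The second does
not vanish at $t=y=0$, so neither is allowed.

Colour is therefore the first factor, and $X_2,X_3$ depend only on $t,y$.
Compare eqn(\ref{e6}) with
\[
x_1\cdots x_5=\Big(\frac{y^2}4-t^2\Big)
\Big(\frac{r_1}3+\frac{q_1y}6-\frac{y^3}{27}\Big).
\]
We find that $\delta=q_2-q_3$ is a nonzero multiple of $y^2/4-t^2$, that
$r_2-r_3=-y\delta/2$, and that $r_2q_3-q_2r_3=-y^3\delta/9$. It follows that
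$r_j+yq_j/2=y^3/9$ for $j=2,3$, which is the statement $\det(X_j-y/3)=0$. So
$X_j$ has eigenvalues $y/3$ and $-y/6\pm\ell_j$. Here $\ell_j=t$ if $SU(2)_L$
acts in that factor, and $\ell_j$ is a multiple of $y$ otherwise. Since
$\delta=2(\ell_2^2-\ell_3^2)$, we get $\{\ell_2,\ell_3\}=\{t,y/2\}$ up to
signs. This is the standard embedding, and under its $SU(5)$
\[
78=24+2\,(10+\ov{10})+5+\ov5+4\cdot1 .
\]

To find $g$ we use the Weyl invariance of $\Xi$, an idea also used in the
no-go theorems for R-symmetries \cite{ratz}. The centralizer of $T_5$ is
connected, and is generated by $T_5$ and the four singlets. Thus $g=h_0g_0$
with $h_0\in T_5$ and $g_0$ commuting with $SU(5)$. Now $\Xi(hg_0)$ is
symmetric in the $h_i$, so $\varphi(hh_0^{-1})$ is too. This makes $h_0$ a
scalar matrix, and $g$ commutes with $SU(5)$.

Choose a maximal torus containing $T_5$ and $g$, and take the two $10$'s to
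be spanned by root vectors. Each of them, with its conjugate and $su(5)$,
generates an $so(10)$. Let $\theta$ be the eigenvalue of $g$ on one of them.
Two orthogonal roots in this $10$ take the values $\theta h_1h_2$ and
$\theta h_3h_4$ on $hg$. When $h_5=\theta^2$ these values are mutually
inverse. The product of the two reflections then sends $hg$ to $h'g$, with
\[
h'=\Big(\frac1{\theta h_2},\frac1{\theta h_1},\frac1{\theta h_4},
\frac1{\theta h_3},\theta^2\Big),
\]
and so $\varphi(h)=\varphi(h')$. Take $h_1=1$ and $h_2,h_3$ generic. Then
$\varphi(h)=0$, whereas $\varphi(h')\neq0$ unless $\theta^2=1$. Hence
$\theta=\pm1$ on each $10$.

The two $so(10)$'s generate $E_6$, whose centre has odd order, so the two
signs determine $g$. The signs $(+,+)$ give $g=1$. The signs $(-,-)$ give the
element $-1$ of the $SU(6)\supset SU(5)$ for which
$78=(35,1)+(1,3)+(20,2)$. Section 2, applied to this $SU(6)$, then makes $F$
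even. Opposite signs give the element $-1$ of one of the two $Spin(10)$'s.

Collecting Sections 2 to 4 we obtain our main result.

\medskip
\noindent{\bf Theorem 1 :} \emph{Let $G$ be simple, let $F$ be odd, and let
matter parity be gauged. Then one of the following holds.}

\emph{a) $G$ is $Spin(10)$ or $E_6$. There is a standard chain
$\GSM\subset SU(5)\subset Spin(10)\subseteq G$, and $g$ is the element
$(-1)^{3(B-L)}$ of this $Spin(10)$.}

\emph{b) $G=SU(N)$, the colour index $k_3$ is odd and at least $3$, and $g$
is not an involution commuting with a Georgi--Glashow $SU(5)$.}

\emph{Both cases occur with $F=3$.}
\medskip

At colour index one, gauged $B-L$ and the Pati--Salam and LR symmetries are
thus consequences of gauged R-parity, since $Spin(10)$ contains them.

\section{The Minimal Higgs Sector}

We can now compare all the theories of case a), which includes every theory
with $k_3=1$. We measure their size by the coefficient in
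$d\alpha^{-1}/d\ln Q=-b/2\pi$. This is $b=T(V)-24$ for $Spin(10)$ and
$b=T(V)-36$ for $E_6$, with the index $T$ normalized as in Table 1. Consider
a supersymmetric vacuum, with canonical kinetic terms, whose massless fields
are those of the MSSM up to singlets. Suppose that $b\leq73$. Then only gauge
singlets and the representations in the table can occur.

\begin{center}
\begin{tabular}{c|cccccccccc}
$Spin(10)$&10&16&45&54&120&144&126&210&$210'$&320\\ \hline
$T$&1&2&8&12&28&34&35&56&77&96
\end{tabular}

\medskip
\begin{tabular}{c|cccc}
$E_6$&27&78&351&$351'$\\ \hline
$T$&3&12&75&84
\end{tabular}

\medskip
{\bf Table 1}: Nontrivial irreducible representations, up to conjugation,
with $T\leq97$ for $Spin(10)$ and $T\leq109$ for $E_6$ \cite{slansky}.
\end{center}

An SM singlet has $Spin(10)$ weight $(n,n,n,n,n)$, with $B-L$ proportional to
$n$. By Theorem 1 all vevs lie in tensor representations, where $n$ is an
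integer. Some vev has $n\neq0$, since $B-L$ is broken. The D term of $B-L$
then requires vevs with both signs of $n$.

Tensors with at most four vector indices have no such weights. In the
$Spin(10)$ list this leaves $126$ and $\ov{126}$, which supply one sign each.
In the $E_6$ list only $351'$ and its conjugate contain one of these, and
each contains just one (cf.\ \cite{martin}). An $E_6$ theory would need
$T\geq168$, and is excluded.

So $G=Spin(10)$ and $V$ contains $\Sigma+\ov\Sigma=126+\ov{126}$, with
nonzero $SU(5)$ singlet vevs $\sigma,\ov\sigma$. The rest of $V$ has
$T\leq27$, so the families come from three $16$'s. This leaves $T\leq21$ for
$10$'s, spinors, $45$'s and a $54$. Of these only $45$ and $54$ can break
$SU(5)$ to $\GSM$. Hence $b\geq60$ for any superpotential.

Now let the superpotential be renormalizable. The first two steps below
extend the argument of \cite{aulakh,abmrs} so as to allow singlets and
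repeated representations.

i) \emph{A $45$ is needed.} The product $126\times\ov{126}$ contains no $54$.
Without a $45$, the only relevant term joining $\Sigma$ to $\ov\Sigma$ is
$M\Sigma\ov\Sigma$, where $M$ includes singlet vevs. The F term of $\sigma$
gives $M=0$. The fields $(1,1)_{\pm2}$, one in $\Sigma$ and one in
$\ov\Sigma$, are then massless.

ii) \emph{A $54$ is needed.} Without it $SU(5)$ is broken by the hypercharge
components $a_j$ of at most two $45$'s $A_j$. The cubic invariant of the $45$
is totally antisymmetric, so it vanishes for two fields. Let $M_{ij}$ be
their mass matrix, including singlet vevs. The source $\sigma\ov\sigma$ is an
$SU(5)$ singlet, so the F terms give $M_{ij}a_j=0$, and $M_{ij}$ is singular.
But it is also the mass matrix of the fields $(8,1)_0$, which occur only in
the $A_j$. One of them is massless.

iii) \emph{A $10$ is needed.} The fields found so far have $T=96$. Without a
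$10$, the $g$-even doublets $(1,2)_{\pm1/2}$ occur only in the Pati--Salam
multiplets $(2,2,15)$ of $\Sigma$ and $\ov\Sigma$. The same is true of the
fields $(8,2)_{\pm1/2}$. The mass terms from $M$ and from the $54$ are
Pati--Salam invariant. The one from the $45$ acts as a combination of $B-L$
and $T_{3R}$. The colour singlet and the octet in the $15$ both have $B-L=0$,
so their mass matrices coincide. A light Higgs pair would be accompanied by
light octets.

These fields use up $T=97$. Conversely, the spectra computed in
\cite{aulakh,abmrs} show that they do lead to the MSSM, after the usual
tuning of the doublet mass. We conclude:

\medskip
\noindent{\bf Theorem 2 :} \emph{Let a supersymmetric GUT with simple gauge
group and colour index one reduce to the MSSM with gauged R-parity.}

\emph{a) For any superpotential $b\geq60$. In particular the theory is not
asymptotically free.}

\emph{b) For a renormalizable superpotential $b\geq73$. Equality is attained,
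and only by $Spin(10)$ with}
\[
V=3\cdot16+10+45+54+126+\ov{126}+(\mbox{gauge singlets}).
\]

For comparison, the renormalizable $SO(10)$ and $E_6$ models of
\cite{msgut,bs} have $b=109$ and $b=153$. Their nearby Landau poles are well
known, and Theorem 2 shows that no change of group or representations within
this class avoids one. If $\alpha^{-1}(M_U)\leq25$ at a scale $M_U$ above all
thresholds, the one-loop pole of a renormalizable theory lies at or below
$e^{50\pi/73}M_U<9M_U$. We have not imposed realistic fermion masses, which
can only strengthen the bound.

\medskip
Our conclusions are the following.

$\bullet$ For a simple group with colour index one, three families and gauged
R-parity force $Spin(10)$ or $E_6$, with the standard embedding and the
standard parity.

$\bullet$ The unitary groups fail because the number of families is odd. The
same obstruction rules out a gauged dark matter parity in them.

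$\bullet$ Among the renormalizable theories that remain, the field content of
\cite{aulakh,abmrs} alone has the smallest beta function.

$\bullet$ At colour index three the centre of $SU(12)$ provides gauged
R-parity without $SO(10)$, at the cost of the usual coupling relations.

$\bullet$ Case b) of Theorem 1 is not fully classified here. It is
incompatible with the usual coupling relations when the chiral tensors have
at most two indices. Whether higher tensors can change this is open.

\end{document}
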